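\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\newcommand{\R}{{\mathbb R}}
\newcommand{\ird}[1]{\int_{\R^d}{#1}\;dx}
\newcommand{\iry}[1]{\int_{\R^d}{#1}\;dy}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Best matching rates for fast diffusion]{Fast diffusion equations: a short proof of the best matching rates by a modified relative entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Dolbeault and Toscani found improved rates of convergence of the solutions of the fast diffusion equation towards the Barenblatt profile with the same second moment. We derive these rates from one Lyapunov functional and an inequality between functions of one real variable. The proof uses neither the global Harnack principle, nor convergence in relative error, nor the known spectrum of the linearized operator. The original statement assumes only a finite second moment. We prove it whenever its exponent is at most two, and show that it is false in all other cases. In those cases we obtain the stated rate under one higher moment, a weaker condition than the one implicit in the original proof.
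\end{abstract}
\keywords{Fast diffusion equation; Barenblatt solutions; relative entropy; Hardy-Poincar\'e inequalities; second moment; rates of convergence}
\subjclass[2020]{35B40; 35K55; 39B62}
\maketitle

\section{Introduction and main results}\label{Sec:Intro}

Let $v$ be a nonnegative solution of the fast diffusion equation
\begin{equation}\label{FDE}
\frac{\partial v}{\partial\tau}+\nabla\cdot\left(v\,\nabla v^{m-1}\right)=0\;,\quad\tau>0\;,\quad y\in\R^d\,,
\end{equation}
with $d\ge2$ and $d/(d+2)<m<1$. Its initial datum $v_0$ has mass $M\in(0,\infty)$ and a finite second moment, and we place the origin at its center of mass. For large $\tau$, the solution is close to a Barenblatt profile. J.~Dolbeault and G.~Toscani discovered in \cite{DT} that the convergence is faster if the scale of the profile is chosen, at each time, so that the second moments agree. We give a short proof of their theorem and correct its assumption on the tail of $v_0$.

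Let us set
\[
a:=\frac1{1-m}\;,\quad N:=2\,a-d\;,\quad\mu:=2-d\,(1-m)\;,
\]
so that $N>2$ and $a>2$. The Barenblatt profiles of mass $M$ are
\[
B:=P^{-a}\quad\mbox{with}\quad P(x):=C_M+|x|^2\,,\qquad B_\sigma(x):=\sigma^{-d/2}\,B(x/\sqrt\sigma)\;,
\]
where $C_M>0$ is fixed by $\ird B=M$. Their moments of order $k\ge0$ are finite exactly when $k<N$. With $K_M:=\ird{|x|^2B}$, we define two scales by
\begin{equation}\label{Scales}
\rho(\tau)^2:=\frac1{K_M}\iry{|y|^2\,v(\tau,y)}\;,\qquad\frac{d\log R}{d\tau}=2\,\rho^{-\mu}\,,\quad R(0)=1\;.
\end{equation}
The \emph{relative entropy} of \cite{DT} is
\[
\mathcal E(\tau):=\frac1{m-1}\ird{\left[\widetilde u^{\,m}-B_\sigma^m-m\,B_\sigma^{m-1}\,(\widetilde u-B_\sigma)\right]}\;,
\]
where $\widetilde u(\tau,x):=R^d\,v(\tau,R\,x)$ and $\sigma:=\rho^2/R^2$. The exponent found there is
\[
\gamma(m):=\left\{\begin{array}{ll}
\frac{((d-2)\,m-(d-4))^2}{4\,(1-m)}&\mbox{if}\;\frac d{d+2}<m\le\frac{d+4}{d+6}\;,\\[6pt]
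4\,(d+2)\,m-4\,d&\mbox{if}\;\frac{d+4}{d+6}\le m\le\frac{d+1}{d+2}\;,\\[6pt]
4&\mbox{if}\;\frac{d+1}{d+2}\le m<1\;.
\end{array}\right.
\]

\begin{theorem}\label{Thm:Main}
Let $d\ge2$, $d/(d+2)<m<1$ and $0<\kappa\le\gamma(m)$. Assume that $(1+|y|^n)\,v_0$ is integrable, where
\begin{equation}\label{n}
n:=2+(N-2)\,\frac{2\,a\,(\kappa-2)_+}{N^2+2\,a\,(\kappa-2)_+}\in[2,N)\;.
\end{equation}
Then $\tau^{-1/\mu}R(\tau)$ has a finite positive limit as $\tau\to\infty$, and
\[
\limsup_{\tau\to\infty}R(\tau)^\kappa\,\mathcal E(\tau)<\infty\;.
\]
\end{theorem}

Theorem~1 of \cite{DT} asserts this conclusion with $\kappa=\gamma(m)$ as soon as $v_0$, $v_0^m$ and $|y|^2v_0$ are integrable. If $\gamma(m)\le2$, then $n=2$ and we recover that statement in full. If $\gamma(m)>2$, \emph{that statement is false} without a further assumption, as one sees by taking $k$ close to $2$ in the next result.

\begin{proposition}\label{Prop:Tail}
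Let $2<k<N$ and $v_0(y)=(1+|y|)^{-d-k}$. Then $v_0$, $v_0^m$ and $|y|^2v_0$ are integrable, and
\[
\liminf_{\tau\to\infty}R(\tau)^{k\,\frac{N-2}{N-k}}\,\mathcal E(\tau)>0\;.
\]
\end{proposition}

For instance, $d=3$, $m=4/5$ and $k=3$ give the exponent $15/4$, whereas $\gamma(m)=4$. The reason for the discrepancy is that \cite[Section~2]{DT} uses the boundedness of $\widetilde u/B_\sigma$ for large times. As M.~Bonforte and N.~Simonov have shown in \cite{BS}, this is a condition on the tail of $v_0$. It forces all moments of $v_0$ of order less than $N$ to be finite (see Section~\ref{Sec:Conclusion}). Hence Theorem~\ref{Thm:Main} gives the exponent $\gamma(m)$, for every $m$, for all solutions to which the argument of \cite{DT} applies, and also for solutions with heavier tails.

\medskip The proof in \cite{DT} follows the linearization method of \cite{BBDGV,BDGV}. It relies on the global Harnack principle of \cite{BV}, on uniform convergence in relative error and a comparison of nonlinear and linearized Fisher informations from \cite{BBDGV}, on a bound of the relative error by a power of the entropy from \cite{BGV}, and on the spectrum computed by J.~Denzler and R.~McCann in \cite{DM}. The constructive theory of \cite{BDNS} also goes through a uniform control of the relative error. So does the dynamical systems approach of \cite{DKM}, which gives the corresponding rates in weighted uniform norms.

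None of these results is needed here. From \cite{DT} we keep the matching of second moments and the use of an improved Hardy-Poincar\'e inequality. There are two changes. First, we modify the entropy so that the nonlinear terms have a favourable sign at spatial infinity, and the relative error then need not be small, or even bounded. Second, we prove the Hardy-Poincar\'e inequality directly, by commuting the linearized operator with $\Delta^2$.

Each of our tools has predecessors. Entropies generated by a function of the difference of the pressures are studied in \cite{ACM}; ours involves their quotient. The first spectral gap has been obtained by intertwining with a derivative in dimension one in \cite{BJM}, and by an integrated curvature criterion in any dimension in \cite{H}. Rescaling a solution by its second moment is the method of \cite{CDT}. The gradient bound \eqref{Gradient} below is known: see \cite{BIL,DS}.

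About \eqref{FDE} we use only the following classical facts, which hold for $(d-2)/d<m<1$ and any nonnegative $v_0\in L^1(\R^d)$ of mass $M>0$.
\begin{enumerate}
\item[(A)] There is a unique nonnegative distributional solution in the space $C([0,\infty);L^1(\R^d))$. It has mass $M$, and it is smooth and positive for $\tau>0$; see \cite{HP,V06}.
\item[(B)] It satisfies the Aronson-B\'enilan inequality $\Delta v^{m-1}\le d/(\mu\,\tau)$ and the B\'enilan-Crandall inequality $\partial_\tau v\le a\,v/\tau$; see \cite{AB,BC}.
\item[(C)] If $R_0:=(2\,\mu\,\tau)^{1/\mu}$, then $R_0^d\,v(\tau,R_0\,\cdot)\to B$ in $L^1(\R^d)$ as $\tau\to\infty$; see \cite{FK,V03}. This statement contains no rate.
\end{enumerate}

The Lyapunov functional is introduced in Section~\ref{Sec:Entropy}. Section~\ref{Sec:HP} contains the Hardy-Poincar\'e inequality and Section~\ref{Sec:Pressure} the consequences of (B) and (C). Theorem~\ref{Thm:Main} is proved in Section~\ref{Sec:Proof}, and Proposition~\ref{Prop:Tail} in Section~\ref{Sec:Conclusion}. Throughout, $C$ and $c$ are positive constants which depend only on $d$, $m$, $\kappa$ and $v_0$ unless otherwise stated, and $\asymp$ denotes a two-sided bound with such constants.

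\section{A modified relative entropy}\label{Sec:Entropy}

Let $\Lambda:=a\,\gamma(m)$ and $r:=(\kappa-2)_+/N$. The definition of $\gamma(m)$ reads
\begin{equation}\label{Lambda}
\Lambda-2\,N=\left\{\begin{array}{ll}\tfrac14\,(N-2)^2&\mbox{if}\;N\le6\;,\\[4pt]\min\{2\,N-8,\,2\,d\}&\mbox{if}\;N\ge6\;.\end{array}\right.
\end{equation}
The first expression is at most $N-2\le4$, and the minimum is at most the average of its two terms. Since $d\ge2$, we get
\begin{equation}\label{LambdaBounds}
0\le\Lambda-2\,N\le\min\{2\,N,\,2\,d,\,N+d-4\}\;.
\end{equation}
In particular $\Lambda\le4\,a$, so that $\kappa\le4$ and $0\le r<1$.

\subsection*{First step: normalization of the second moment}

Let $0\le k<N$ and let $\phi\in C^{1,1}_{\rm loc}(\R^d)$ satisfy $|D^j\phi|=O(P^{(k-j)/2})$ for $j=0$, $1$, $2$. If the moment of order $k$ of $v$ is locally bounded in $\tau\ge0$, then
\begin{equation}\label{Moment}
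\iry{\phi\,v(\tau)}=\iry{\phi\,v_0}+\frac1{a-1}\int_0^\tau\!\!\iry{v^m\,\Delta\phi}\,d\tau'\,.
\end{equation}
This follows by truncation of $\phi$ and dominated convergence, because $v^m/P=v^mB^{1-m}\le v+B$. Take first $k=0$ and $\phi=(P/(1+\varepsilon P))^{n/2}$. Then $|\Delta\phi|\le C\,\phi/P$ uniformly in $\varepsilon>0$, so that $v^m\,|\Delta\phi|\le C\,(\phi\,v+P^{n/2}B)$. By Gronwall's lemma and the limit $\varepsilon\to0$, the moment of order $n$ is locally bounded. We may therefore use \eqref{Moment} with $\phi=y_i$ and with $\phi=|y|^2$.

Define
\[
t:=\tfrac12\log R(\tau)\;,\quad u(t,x):=\rho^d\,v(\tau,\rho\,x)\;,\quad\mathcal V:=\mathrm{span}\{1,x_1,\dots,x_d,|x|^2\}\;.
\]
Conservation of the mass and of the center of mass, and the choice of $\rho$, give
\begin{equation}\label{Orth}
\ird{q\,(u-B)}=0\quad\forall\;q\in\mathcal V\;.
\end{equation}
Our unknown is the relative deviation $z<1$ of the \emph{pressure} $p:=u^{m-1}$, in terms of which we express the quotient $u/B$ and the entropy density:
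\[
z:=1-\frac pP\;,\qquad w:=\frac uB=(1-z)^{-a}\,,\qquad F:=1+m\,(w-1)-w^m\ge0\;.
\]
Since $B^m=P\,B$ and $P\in\mathcal V$, we have
\begin{equation}\label{delta}
\delta:=1-\frac{\ird{u^m}}{\ird{B^m}}=\frac{\ird{F\,B^m}}{\ird{B^m}}\in[0,1]\;,
\end{equation}
and a change of variables shows that
\begin{equation}\label{E}
\mathcal E=a\,(\rho/R)^{d\,(1-m)}\,\delta\ird{B^m}\;.
\end{equation}
An integration by parts gives $d\ird{B^m}=2\,(a-1)\,K_M$. Thus \eqref{Moment} with $\phi=|y|^2$ becomes $d\rho^2/d\tau=4\,(1-\delta)\,\rho^{2-\mu}$. As $dt=\rho^{-\mu}\,d\tau$, it follows that
\begin{equation}\label{rho}
\frac{d\rho^\mu}{d\tau}=2\,\mu\,(1-\delta)\;,\qquad\frac d{dt}\log\frac\rho R=-\,2\,\delta\;,
\end{equation}
and
\begin{equation}\label{FP}
\frac{\partial u}{\partial t}=\nabla\cdot\Big(u\,\nabla\big[(1-\delta)\,P-p\big]\Big)=\nabla\cdot\Big(u\,\nabla\big[P\,(z-\delta)\big]\Big)\;.
\end{equation}
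By \eqref{rho}, $\rho^\mu\le\rho(0)^\mu+2\,\mu\,\tau$. In particular, $t\to\infty$ as $\tau\to\infty$.

\subsection*{Second step: an inequality in one variable}

In this step $z\in(-\infty,1)$ is a real variable, $w=(1-z)^{-a}$, and a prime is a derivative in $z$. Let
\[
\eta(z):=z\,e^{a|z|}\,(1-z_+)^{-a\,r}\,,\qquad H(z):=\int_0^z\eta\,w'\,.
\]
The \emph{modified relative entropy} is
\[
\mathcal J:=\ird{H(z)\,B^m}\;.
\]
The choice $\eta=z$ would give the usual density $H=F/m$. The exponential factor will absorb the nonlinear terms, and the last factor is present only if $\kappa>2$. Notice that $\eta$ is of class $C^1$, that $\eta'(0)=1$, and that $\eta'$ increases with $|z|$ on each side of $0$. The derivative of $\mathcal J$ involves the functions
\[
\zeta:=\int_0^z\!\sqrt{w\,\eta'}\;,\quad Y:=\int_0^z\!w\,\eta'\,,\quad U:=w\,z\,\eta-\zeta^2\,,\quad V:=\int_0^z\!w\,(z\,\eta)'-\zeta^2\,.
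\]

\begin{lemma}\label{Lem:Scalar}
For all $z<1$,
\begin{equation}\label{Key}
\Lambda\,\zeta^2+4\,U+(2\,N-4)\,V\ge2\,\kappa\,H\;.
\end{equation}
Moreover, on any interval $[-z_0,1)$, with $C$ depending also on $z_0$,
\begin{gather}
z^2+|a\,\zeta-(w-1)|\le C\,F\;,\qquad F\le C\,H\;,\qquad H\le C\,w^{1+r}\,,\label{Size1}\\
|U|+|V|\le C\,|z|\,H\;,\qquad|w\,\eta|+|Y|\le C\,(|z|+H)\;,\label{Size2}\\
\zeta^2+(1-z)\,\zeta'^{\,2}\le C\,(1+H)\;.\label{Size3}
\end{gather}
\end{lemma}

\begin{proof}
Let $G$ be the left hand side of \eqref{Key} minus the right hand side. As $G(0)=0$ and $\eta$ has the sign of $z$, it suffices to show that $G'/\eta\ge0$ for $z\neq0$. From
\[
\frac{w'}w=\frac a{1-z}\quad\mbox{and}\quad\frac{(z\,\eta)'}\eta=2+a\,|z|+\frac{a\,r\,z_+}{1-z}
\]
we obtain
\[
\frac{G'}{2\,w\,\eta}=(\Lambda-2N)\,\frac{\zeta\,\zeta'}{w\,\eta}+2N-a\,\kappa+a\,N\,|z|+a\,\frac{(\kappa-2)_+\,z_++(2-\kappa)\,z}{1-z}\;.
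\]
For $s$ between $0$ and $z$, we have $\eta'(z)\ge\eta'(s)$ and $w(s)\ge\min\{1,w(z)\}$, hence $\zeta'(s)\,\zeta'(z)\ge w(z)\,(1-z_+)^{a/2}\,\eta'(s)$. Integrating in $s$ and using $a\ge2$, we find
\[
\frac{\zeta\,\zeta'}{w\,\eta}\ge(1-z_+)^{a/2}\ge1-\frac a2\,z_+\;.
\]
Since $0\le\Lambda-2N\le2N$ and $\Lambda\ge a\,\kappa$, this yields
\[
\frac{G'}{2\,a\,w\,\eta}\ge N\,(|z|-z_+)+\frac{(\kappa-2)_+\,z_++(2-\kappa)\,z}{1-z}\;.
\]
The right hand side equals $(2-\kappa)_+\,z/(1-z)$ if $z>0$, and is at least $(N-2)\,|z|$ if $z<0$. This proves \eqref{Key}.

All our functions are continuous, and $F$ and $H$ are positive for $z\ne0$. It is therefore enough to check \eqref{Size1}--\eqref{Size3} near $0$ and near $1$. As $z\to0$, we have $w=1+a\,z+O(z^2)$ and $\eta'=1+O(|z|)$. Hence $\eta$, $\zeta$ and $Y$ are equal to $z+O(z^2)$, $U$ and $V$ are $O(|z|^3)$, and $F\asymp H\asymp z^2$. As $z\to1$, we have $F\asymp w$ and $w\,\eta\asymp(1-z)\,w\,\eta'\asymp w^{1+r}$. By integration, $H$, $Y$ and $V+\zeta^2$ are all $\asymp w^{1+r}$. Finally $\zeta^2\le z\,Y$ by the Cauchy-Schwarz inequality, and in particular $\zeta=O(w)$ because $r<1$.
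\end{proof}

\subsection*{Third step: the entropy production}

Let again $z=z(t,x)$, and set
\[
f:=P\,\zeta(z)\;,\qquad\chi:=\frac{|x|^2}P=1-\frac{C_M}P\;.
\]
The function $\zeta$ has been chosen so that the terms in $|\nabla z|^2$ cancel in the identity
\[
w\,\nabla[P\,\eta]\cdot\nabla[P\,(z-\delta)]-|\nabla f|^2=(U-\delta\,w\,\eta)\,|\nabla P|^2+P\,\nabla P\cdot\nabla(V-\delta\,Y)\;.
\]
We multiply it by $B$, and use $B\,|\nabla P|^2=4\,\chi\,B^m$ and $\nabla\cdot(B^m\,\nabla P)=(2\,d-4\,(a-1)\,\chi)\,B^m$. Since $\partial_t(H\,B^m)=P\,\eta\,\partial_tu$, Equation \eqref{FP} gives the pointwise identity
\begin{equation}\label{Production}
\frac\partial{\partial t}\,(H\,B^m)=\nabla\cdot X-|\nabla f|^2\,B-Q\,B^m\,,
\end{equation}
where
\begin{align*}
X&:=B^m\,\big(w\,\eta\,\nabla[(1-\delta)\,P-p]-(V-\delta\,Y)\,\nabla P\big)\;,\\
Q&:=4\,\chi\,(U-\delta\,w\,\eta)+\big(4\,(a-1)\,\chi-2\,d\big)\,(V-\delta\,Y)\;.
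\end{align*}
For $\chi=1$ and $\delta=0$, $Q$ reduces to the expression $4\,U+(2N-4)\,V$ in \eqref{Key}. The remaining term $\Lambda\,\zeta^2$ will be supplied by $|\nabla f|^2$.

\section{The improved Hardy-Poincar\'e inequality}\label{Sec:HP}

For $b\in\R$, let $\|\cdot\|_b$ be the norm of $\mathcal H_b:=L^2(P^{-b-1}dx)$, and let
\[
\mathcal L_b:=-P^{b+1}\,\nabla\cdot(P^{-b}\,\nabla\;)=-P\,\Delta+2\,b\;x\cdot\nabla\;.
\]
This is a weighted Laplacian for the complete metric $|dx|^2/P$. We use the standard fact that such an operator is essentially self-adjoint on $C_c^\infty$; see \cite[Chapter~11]{G}. Its domain thus consists of all $g\in\mathcal H_b$ such that the distribution $\mathcal L_b\,g$ is in $\mathcal H_b$. Its quadratic form is $\ird{|\nabla g|^2P^{-b}}$, defined on all $g\in\mathcal H_b$ for which this integral is finite.

Since $N>2$, $\mathcal V$ is a subspace of $\mathcal H_a$. Let $\Pi$ be the orthogonal projection onto it. The following inequality is deduced in \cite{DT} from the spectral analysis of \cite{DM}.

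\begin{proposition}\label{Prop:HP}
If $g\in\mathcal H_a$ and $\nabla g\in L^2(B\,dx)$, then
\[
\ird{|\nabla g|^2\,B}\ge\Lambda\left(\|g\|_a^2-\|\Pi\,g\|_a^2\right).
\]
\end{proposition}

\begin{proof}
Fix $0\le\lambda<\Lambda$ and let $\mathcal S$ be the spectral subspace of $\mathcal L_a$ associated with $[0,\lambda]$. By the spectral theorem, it suffices to prove that $\mathcal S\subset\mathcal V$.

Leibniz' rule gives
\begin{equation}\label{Commute}
\Delta\,\mathcal L_b=(\mathcal L_{b-2}+4\,b-2\,d)\,\Delta\;,
\end{equation}
and so $\Delta^2\mathcal L_a=T\,\Delta^2$ with $T:=\mathcal L_{a-4}+4\,N-8$. We claim that $T\ge\Lambda$ on $\mathcal H_{a-4}$. For $N\ge6$ this is clear from \eqref{Lambda}. For $N<6$, let $h:=3-N/2\in(0,2)$ and $\phi:=P^{-h/2}$. Then
\[
\mathcal L_{a-4}\,\phi=h\,\big(d-(d-h)\,\chi\big)\,\phi\ge h^2\,\phi\;.
\]
Integrating $|\nabla g|^2\ge\nabla\phi\cdot\nabla(g^2/\phi)$ against $P^{4-a}$ for $g\in C_c^\infty$, we get $\mathcal L_{a-4}\ge h^2$. The claim follows because $h^2+4\,N-8=\Lambda$.

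For $g$ in the domain of $\mathcal L_b$, we have
\[
\|\Delta g\|_{b-2}=\|P\,\Delta g\|_b\le\|\mathcal L_b\,g\|_b+2\,|b|\,\|x\cdot\nabla g\|_b
\]
and $\|x\cdot\nabla g\|_b^2\le\ird{|\nabla g|^2P^{-b}}\le\|g\|_b\,\|\mathcal L_b\,g\|_b$. With $b=a$, this shows that $\Delta$ is bounded from $\mathcal S$ to $\mathcal H_{a-2}$. So is $\mathcal L_{a-2}\,\Delta=\Delta\,(\mathcal L_a-2N)$. With $b=a-2$, it then shows that $\Delta^2:\mathcal S\to\mathcal H_{a-4}$ has a finite norm $\nu$. For $g\in\mathcal S$,
\[
\Lambda\,\|\Delta^2g\|_{a-4}\le\|T\,\Delta^2g\|_{a-4}=\|\Delta^2\mathcal L_a\,g\|_{a-4}\le\nu\,\lambda\,\|g\|_a\;.
\]
Hence $\Lambda\,\nu\le\lambda\,\nu$, that is, $\nu=0$.

The elements of $\mathcal S$ are therefore tempered biharmonic functions, hence polynomials. Their degree is bounded because they belong to $\mathcal H_a$. So $\mathcal S$ has finite dimension and is spanned by eigenfunctions. Let $g$ be one of them.

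If $\Delta g=0$, its eigenvalue is $2\,a\deg g<\Lambda\le4\,a$, and $g$ is affine. Otherwise $\Delta g$ is a nonzero harmonic polynomial, and by \eqref{Commute} the eigenvalue of $g$ is $2N+(N+d-4)\deg\Delta g$. By \eqref{LambdaBounds}, $\Delta g$ is then constant and the eigenvalue is $2N$. Subtracting a multiple of $|x|^2-d\,C_M/N$, which is an eigenfunction with the same eigenvalue, we obtain either zero or a harmonic eigenfunction. In all cases $g\in\mathcal V$.
\end{proof}

\section{Estimates on the pressure}\label{Sec:Pressure}

\begin{lemma}\label{Lem:Pressure}
Let $\theta:=1/(a+d+2)$. For $\tau\ge1$, we have
\begin{equation}\label{Pressure}
|\nabla\sqrt p\,|\le C\;,\quad p\le C\,P\;,\quad P\,|\nabla z|^2\le C\,(1-z)\;,\quad|z|\le C\,\delta^\theta\,P\;,
\end{equation}
and $\mathcal J$ is locally bounded in time. Moreover, $\delta\to0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
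The function $\mathsf p:=v^{m-1}$ solves $\partial_\tau\mathsf p=(1-m)\,\mathsf p\,\Delta\mathsf p-|\nabla\mathsf p|^2$. By (B),
\begin{equation}\label{Gradient}
\frac{|\nabla\mathsf p|^2}{\mathsf p}=(1-m)\left(\Delta\mathsf p+\frac{\partial_\tau v}v\right)\le\frac2{\mu\,\tau}\;.
\end{equation}
Hence $|\nabla p|^2/p\le2\,\rho^\mu/(\mu\,\tau)\le C$, which is the first bound. By Chebyshev's inequality, at least half of the mass of $u$ lies in the ball $|x|^2\le2\,K_M/M$. So $p\le C$ at some point of this ball, and the second bound follows from the first. The third one follows from these two and from $\nabla z=p\,\nabla P/P^2-\nabla p/P$.

In particular, $z$ is bounded and Lipschitz in $x$, uniformly in time. On the ball of center $x$ and radius $c\,|z(x)|$, with $c$ small, we have $|z|\ge|z(x)|/2$ and $P\asymp P(x)$. By \eqref{Size1} and \eqref{delta},
\[
|z(x)|^{d+2}\,P(x)^{1-a}\le C\int_{\R^d}z^2\,B^m\le C\,\delta\;.
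\]
This implies the fourth bound, since $|z|\le C$ and $P\ge C_M$.

Similarly, on the ball of center $x$ and radius $c\,\sqrt{p(x)}$, we have $p\asymp p(x)$ and $P\asymp P(x)$. Thus
\[
P(x)^{n/2}\,p(x)^{-N/2}\le C\int_{\R^d}P^{n/2}\,u\;,
\]
and the right hand side is locally bounded in time. Now \eqref{n} is equivalent to $a\,r\,(1-n/N)=n/2-1$. Hence $w^r=(P/p)^{a\,r}=O(P^{n/2-1})$ and, by \eqref{Size1}, $H\,B^m\le C\,w^r\,P\,u=O(P^{n/2}\,u)$, locally uniformly in time. This bounds $\mathcal J$.

Finally, with $u_*:=R_0^d\,v(\tau,R_0\,\cdot)$, we have
\[
\ird{u^m}=(R_0/\rho)^{d\,(1-m)}\ird{u_*^m}\;.
\]
Here $\liminf R_0/\rho\ge1$ by \eqref{rho}, and $\liminf\ird{u_*^m}\ge\ird{B^m}$ by (C) and Fatou's lemma. In view of \eqref{delta}, $\delta\to0$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:Main}}\label{Sec:Proof}

Let $\tau\ge1$. Then $z\ge-C$ by \eqref{Pressure}, so that \eqref{Size1}--\eqref{Size3} hold with constants independent of time. Together with \eqref{Pressure}, they give
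\[
P^{-1/2}\,|X|+|\nabla f|^2\,B+\big(|Q|+\zeta^2\big)\,B^m\le C\,(1+H)\,B^m\,,
\]
and the integral of the right hand side is locally bounded in time. Multiply \eqref{Production} by $\xi(x/L)$, where $\xi\in C_c^\infty$ equals $1$ near the origin, and integrate in space and time. As $L\to\infty$, the term containing $X$ tends to zero by dominated convergence. So $\mathcal J$ is locally absolutely continuous, and
\[
-\,\frac{d\mathcal J}{dt}=\ird{|\nabla f|^2\,B}+\ird{Q\,B^m}\;.
\]

We estimate the two terms in turn. If $q$ belongs to a fixed orthonormal basis of $\mathcal V$, then $|q|\le C\,P$. By \eqref{Orth}, \eqref{Size1} and \eqref{delta},
\[
\left|\ird{f\,q\,P^{-a-1}}\right|=\frac1a\left|\ird{\big(a\,\zeta-(w-1)\big)\,q\,B}\right|\le C\,\delta\;.
\]
Hence $\|\Pi f\|_a\le C\,\delta$, and Proposition~\ref{Prop:HP} gives
\[
\ird{|\nabla f|^2\,B}\ge\Lambda\ird{\zeta^2\,B^m}-C\,\delta^2\,.
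\]
Since $1-\chi=C_M/P$, we deduce from \eqref{Size2} that
\[
Q\ge4\,U+(2\,N-4)\,V-C\,\frac{|z|}P\,H-C\,\delta\,(|z|+H)\;.
\]
Here $|z|/P\le C\,\delta^\theta$ by \eqref{Pressure}, and $\ird{|z|\,B^m}\le C\,\delta^{1/2}$ by \eqref{Size1} and the Cauchy-Schwarz inequality. Adding the two estimates and using \eqref{Key}, we get
\[
\frac{d\mathcal J}{dt}\le-\,2\,\kappa\,\mathcal J+C\,\big(\delta^2+\delta^{3/2}\big)+C\,\big(\delta^\theta+\delta\big)\,\mathcal J\;.
\]
As $\delta\le1$, $\theta\le1/2$ and $\delta\le C\,\mathcal J$ by \eqref{Size1}, this gives
\begin{equation}\label{Gronwall}
\frac{d\mathcal J}{dt}\le-\,\big(2\,\kappa-C\,\delta^\theta\big)\,\mathcal J\;.
\end{equation}

Because $\delta\to0$, \eqref{Gronwall} first shows that $\mathcal J$, and hence $\delta$, decays exponentially in $t$. Then $\delta^\theta$ is integrable in $t$, and a second use of \eqref{Gronwall} gives
\[
\delta\le C\,\mathcal J\le C\,e^{-2\,\kappa\,t}=C\,R^{-\kappa}\,.
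\]
By \eqref{rho}, $\rho^\mu/\tau\to2\,\mu$ and $\rho/R$ has a finite positive limit. This gives the behaviour of $R$, and \eqref{E} gives $\mathcal E\le C\,R^{-\kappa}$.\qed

\section{Concluding remarks}\label{Sec:Conclusion}

It remains to explain why a second moment is not enough for exponents larger than $2$. The function $(|y|-\ell)_+^2$ is convex, so \eqref{Moment} shows that
\begin{equation}\label{Convex}
\iry{(|y|-\ell)_+^2\,v(\tau)}\ge\iry{(|y|-\ell)_+^2\,v_0}\quad\forall\;\ell>0\;,\quad\tau>0\;.
\end{equation}
A heavy tail therefore persists, and the rescaling reduces its second moment only by a factor $\rho^{-2}$.

\begin{proof}[Proof of Proposition~\ref{Prop:Tail}]
The mass and the second moment of $v_0$ are finite since $k>2$, and $v_0^m\le P\,v_0+B^m$ is integrable. By Section~\ref{Sec:Proof} with $\kappa=\min\{2,\gamma(m)\}$, we have $\rho\asymp R\to\infty$ and $\mathcal E\asymp\delta$. Let $L\ge1$ and $\rho\ge1$. We use \eqref{Convex} with $\ell=\rho\,L$, and then the inequality $w\le2+C\,F$, valid for all $w\ge0$. This gives
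\[
c_1\,\rho^{-k}\,L^{2-k}\le\ird{(|x|-L)_+^2\,u}\le\int_{|x|>L}w\,B^m\,dx\le C_1\,\big(L^{2-N}+\delta\big)
\]
for some positive constants $c_1$ and $C_1$. For large $\tau$, choose $L$ such that $L^{N-k}=2\,C_1\,\rho^k/c_1$. Then $\delta\ge L^{2-N}=c\,\rho^{-k\,(N-2)/(N-k)}$.
\end{proof}

Inequality \eqref{Convex} also justifies the comparison of assumptions made in Section~\ref{Sec:Intro}. If $\widetilde u/B_\sigma$ is bounded at some time $\tau$, then $v(\tau)$ has finite moments of every order $k\in(2,N)$. Integrating \eqref{Convex} against $\ell^{k-3}\,d\ell$, we see that the same holds for $v_0$, so that Theorem~\ref{Thm:Main} applies with $\kappa=\gamma(m)$.

To summarize, a finite second moment always yields the exponent $\min\{2,\gamma(m)\}$, and no exponent larger than $2$ holds for all such data. Theorem~1 of \cite{DT} is thus true as stated if and only if $\gamma(m)\le2$. By \eqref{Lambda}, this means $N\le2\,\sqrt{d-1}$ if $d\le10$, and $N\le(d+8)/3$ if $d\ge10$. For $\kappa>2$, Proposition~\ref{Prop:Tail} shows that no moment of order less than $\kappa\,N/(N+\kappa-2)$ is sufficient. We do not claim that the order \eqref{n} is the smallest sufficient one in that case.

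\end{document}
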